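\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{definition*}{Definition}

\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Divg}{Div}
\DeclareMathOperator{\risk}{risk}
\DeclareMathOperator{\Risk}{Risk}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\fs}{\mathrm{FS}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\dga}{d_{G,\alpha}}
\newcommand{\pisnl}{\pi^{(\ell)}_{S,n}}
\newcommand{\al}{\alpha^{(\ell)}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\C}{\mathbb C}

\title{Strong Dichotomy for Probabilistic and Quantum Gamblers}
\author{Claude}
\date{Autonomous unpublished manuscript}

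\begin{document}
\maketitle

\begin{abstract}
The \emph{strong dichotomy theorem} of Huang, Lutz, Mayordomo, and Stull describes deterministic finite-state gambling on a sequence $S$ at odds set by a probability measure $\alpha$. A gambler can win, infinitely often, with exponent nearly $\Divg(S\|\alpha)$, and on an $\alpha$-normal sequence a gambler loses essentially all of its total risk $\Risk_G(w)$.

We determine what this theorem becomes for the expected capital of gamblers with probabilistic or quantum memory. Subject to finite-risk and nondegeneracy conditions in (2) and (3), the following three things hold.

(1) The best winning exponent is exactly $\Divg(S\|\alpha)$, even for quantum gamblers.

(2) On an $\alpha$-normal sequence, a probabilistic gambler loses exactly what it risks: its capital is $2^{-(1+o(1))\Risk_G(w)}$.

(3) On an $\alpha$-normal sequence, a $k$-state quantum gambler has capital at most $2^{-c\Risk_G(w)/\sqrt k}$, where $c>0$ depends only on $\alpha$. The order $1/\sqrt k$ is optimal on \emph{every} $\alpha$-normal sequence.

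We also extend the exponential convergence theorem of Bienvenu, Cifuentes, and Gimbert from probabilistic to quantum gamblers, and we show that quantum memory does not change the finite-state $\alpha$-dimensions.
\end{abstract}

\section{Introduction}

Let $\alpha$ be a positive probability measure on a finite alphabet $\Sigma$. A sequence $S$ over $\Sigma$ is \emph{$\alpha$-normal} if each string occurs in $S$ with the frequency that independent draws from $\alpha$ would give it. Schnorr and Stimm \cite{SS} discovered that this counting condition is also a gambling condition. Some finite automaton can get rich by betting on $S$ precisely when $S$ fails to be normal, and both winning and losing happen at exponential speed.

Huang, Lutz, Mayordomo, and Stull \cite{HLMS} expressed these speeds in terms of the Kullback-Leibler divergence. They introduced the asymptotic divergences $\divg(S\|\alpha)\le\Divg(S\|\alpha)$, assigned the \emph{risk} $D(\alpha\|B)$ to a bet $B$, and wrote $\Risk_G(w)$ for the sum of the risks of the bets that a gambler $G$ places along $w$. Their \emph{strong dichotomy theorem} gives the following for deterministic finite-state gamblers and each $\gamma<1$.
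\begin{enumerate}
\item If $S$ is not $\alpha$-normal, some gambler holds more than $2^{\gamma\Divg(S\|\alpha)|w|}$ at infinitely many prefixes $w$ of $S$.
\item If $S$ is $\alpha$-normal, a gambler that keeps betting eventually holds at most $2^{-\gamma\Risk_G(w)}$.
\end{enumerate}

Recent work has given the gambler a source of randomness. Bienvenu, Gimbert, and Pulari \cite{BGP1} showed that a probabilistic finite-state gambler almost surely fails to win on a normal sequence. Its \emph{expected} capital is harder to analyze, because this is a martingale that in general places infinitely many different bets. Bienvenu, Cifuentes, and Gimbert \cite{BCG} proved, for uniform $\alpha$, that the expected capital converges exponentially fast on every normal sequence. Their theorem does not identify the exponent of loss.

Our main theorem is a strong dichotomy for expected capital, with optimal rates, for probabilistic and quantum gamblers. Here is an informal version. In the last two items, $S$ is $\alpha$-normal, the gambler cannot place a bet of infinite risk, and its total risk along $S$ is unbounded.
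\begin{enumerate}
\item[$1'$.] The supremum of the infinitely-often winning exponents is $\Divg(S\|\alpha)$, and that of the almost-everywhere winning exponents is $\divg(S\|\alpha)$. This holds for deterministic, probabilistic, and quantum gamblers alike.
\item[$2'$.] A probabilistic gambler has capital $2^{-(1+o(1))\Risk_G(w)}$.
\item[$3'$.] A $k$-state quantum gambler eventually has capital below $2^{-c\Risk_G(w)/\sqrt k}$, and for every $S$ and $k$ some such gambler eventually stays above $2^{-C\Risk_G(w)/\sqrt k}$. The positive constants $c$ and $C$ depend only on $\alpha$.
\end{enumerate}
Thus the principle that a gambler loses all that it risks survives randomization and fails for quantum memory, where the fraction that must be lost is $\Theta(1/\sqrt k)$. A two-state example shows that the exclusion of infinite risk is necessary. We also prove, with no condition on risk, that the capital of every quantum gambler converges exponentially fast on every $\alpha$-normal sequence.

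Items $2'$ and $3'$ are our principal contributions. The difficulty in them is that normality controls the blocks of $S$ but says nothing about the gambler's state at the start of a block. This state ranges over a continuum, and it may be correlated with the block. We therefore prove estimates that hold even when the state is chosen after the block has been seen. The gambler that shows optimality in $3'$ exploits such a correlation, and the amplitudes of its start state depend on $S$. We do not know whether the order $1/\sqrt k$ remains optimal for gamblers with algebraic parameters.

Several parts of the paper have close predecessors. For uniform $\alpha$ and deterministic gamblers, $1'$ is essentially the block-entropy characterization of the finite-state dimensions \cite{BHV}; see \cite{BGP2} for a formulation by divergences. Cifuentes, Figueira, Bendersky, and Moroni \cite{CFBM} showed that probabilistic and quantum memories do not lower the error frequency of finite-state \emph{predictors}. Item $1'$ is a gambling counterpart of their result, and our quantum gamblers are their machines with bets in place of guesses. Our proof of $1'$ uses the block gamblers of \cite{HLMS} and the merging of accounts in \cite{DLLM}. The rounding in our proof of $2'$ parallels the truncation of counters in \cite{CFBM} (see also \cite{BCH}). Combining a matrix martingale with submultiplicativity is a known method for quantum trajectories \cite{BFPP}, and storing an infinite sequence in an amplitude is an idea found in \cite{ADH}.

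\section{Divergence and normality}

This section fixes notation and recalls the asymptotic divergences of \cite{HLMS}.

\subsection{The Kullback-Leibler divergence}

Let $2\le|\Sigma|<\infty$. Strings and sequences are indexed from $0$, the empty string is $\lambda$, and $S\rs n$ is the length-$n$ prefix of $S$. The relations $\sqsubseteq$ and $\sqsubset$ are prefix and proper prefix. For a finite set $\Omega$, the sets $\Delta(\Omega)$, $\Delta^+(\Omega)$, and $\Delta^+_{\mathbb Q}(\Omega)$ consist of the probability measures on $\Omega$ that are arbitrary, positive, and positive rational, respectively. With $\log=\log_2$, the \emph{Kullback-Leibler divergence} is
\[
D(\pi\|\beta)=\sum_{\omega\in\Omega}\pi(\omega)\log\frac{\pi(\omega)}{\beta(\omega)}.
\]
Pinsker's inequality states that $D(\pi\|\beta)\ge\|\pi-\beta\|_1^2/(2\ln2)$.

Throughout the paper we fix $\alpha\in\Delta^+(\Sigma)$ and put $\alpha_*=\min_a\alpha(a)$. For a string $w$ let $\alpha(w)=\prod_i\alpha(w[i])$. This defines a measure $\al$ on $\Sigma^\ell$, whose expectation we denote by $E_\ell$. A real- or matrix-valued function $M$ on strings is a \emph{martingale} if $M(w)=\sum_a\alpha(a)M(wa)$. We use the following standard consequence of the Azuma-Hoeffding bound. If $M_1,\dots,M_N$ are real martingales that start at $0$ and have increments of absolute value at most $L$, then
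\begin{equation}\label{eq:azuma}
E_\ell\max_i|M_i|\le L\sqrt{2\ell\ln(2N)}.
\end{equation}

\subsection{Asymptotic divergences and normality}

Cut $S\in\Sigma^\omega$ into consecutive blocks of length $\ell$, and let $\pisnl\in\Delta(\Sigma^\ell)$ be the empirical distribution of the first $n$ blocks.

\begin{definition*}[\cite{HLMS}]
The lower and upper divergences of $\alpha$ from $S$ are
\[
\divg(S\|\alpha)=\sup_{\ell}\liminf_{n\to\infty}\frac{D(\pisnl\|\al)}{\ell},\qquad
\Divg(S\|\alpha)=\sup_{\ell}\limsup_{n\to\infty}\frac{D(\pisnl\|\al)}{\ell}.
\]
The sequence $S$ is $\alpha$-normal if $\lim_n\pisnl=\al$ for every $\ell$.
\end{definition*}

In particular, the average of a function $f:\Sigma^\ell\to\mathbb R$ over the first $n$ blocks of an $\alpha$-normal sequence tends to $E_\ell f$.

\section{Strong Dichotomy}

We begin by defining the gamblers, and we then state and prove the main theorem. For Hermitian matrices, $\preceq$ is the positive semidefinite order, and $A[\rho]$ abbreviates $\tr(A\rho)$. Matrix norms are operator norms. A \emph{state} is a positive semidefinite $k\times k$ complex matrix of trace $1$.

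\begin{definition*}
A $k$-state quantum gambler $G$ consists of a start state $\rho_0$ and, for each $a\in\Sigma$, a map
\[
\cT_a(\rho)=\sum_iK_{a,i}\,\rho\,K_{a,i}^*,
\]
where the $K_{a,i}$ are finitely many $k\times k$ matrices with $\sum_{a,i}K_{a,i}^*K_{a,i}=I$. The gambler is probabilistic if $\rho_0$ is diagonal and each $\cT_a$ maps diagonal matrices to diagonal matrices.
\end{definition*}

In state $\rho$ the gambler stakes the fraction $B(\rho)(a)=\tr\cT_a(\rho)$ of its capital on each symbol $a$. If $a$ occurs, its capital is multiplied by $B(\rho)(a)/\alpha(a)$ and its state becomes $\cT_a(\rho)/B(\rho)(a)$. (A capital of $0$ remains $0$.) When the gambler starts in $\rho$ with capital $1$, we write $\rho\cdot w$ and $d_\rho(w)$ for its state and capital after $w$. We put $\dga=d_{\rho_0}$.

Consider an automaton on $\{1,\dots,k\}$ that bets $B(q)$ in state $q$ and then, on reading $a$, moves to $q'$ with probability $\delta(q,a,q')$. The matrices $\sqrt{B(q)(a)\delta(q,a,q')}\,e_{q'}e_q^*$ define a probabilistic gambler for which $\dga$ is the automaton's expected capital, as studied in \cite{BCG}. If the start state and transitions are deterministic and the bets are rational, we have a gambler of \cite{HLMS}, which we call \emph{deterministic}. More generally, a machine might measure a quantum memory with an instrument $(\mathcal M_o)$, place a bet $B(o)$ depending on the outcome $o$, and apply a channel $\mathcal E_{o,a}$ after reading $a$. Its expected capital is $\dga$ for $\cT_a=\sum_oB(o)(a)\,\mathcal E_{o,a}\circ\mathcal M_o$.

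Following \cite{HLMS}, we define
\[
\risk(\rho)=D(\alpha\|B(\rho)),\qquad
\Risk_\rho(w)=\sum_{u\sqsubset w}\risk(\rho\cdot u),\qquad
\Risk_G=\Risk_{\rho_0}.
\]
We say that $G$ has \emph{finite risk} if $\risk(\rho)<\infty$ for every state $\rho$. For the automata above, this means that each $B(q)$ is positive.

\begin{theorem}[strong dichotomy for probabilistic and quantum gamblers]\label{thm:main}
There are constants $c,C>0$, depending only on $\alpha$, such that the following hold for every $S\in\Sigma^\omega$.
\begin{enumerate}
\item Whether $G$ ranges over deterministic, probabilistic, or quantum gamblers,
\[
\sup_G\limsup_{n\to\infty}\frac{\log\dga(S\rs n)}n=\Divg(S\|\alpha),\qquad
\sup_G\liminf_{n\to\infty}\frac{\log\dga(S\rs n)}n=\divg(S\|\alpha).
\]
\item If $S$ is $\alpha$-normal and $G$ is a $k$-state quantum gambler, then $\dga(S\rs n)$ converges exponentially fast to a finite limit. Suppose also that $G$ has finite risk. If the limit is positive, then $\Risk_G$ is bounded along $S$. If the limit is $0$, then
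\begin{equation}\label{eq:mainq}
\dga(w)<2^{-c\Risk_G(w)/\sqrt k}
\end{equation}
for all but finitely many $w\sqsubseteq S$. If the limit is $0$ and $G$ is probabilistic, then along $S$
\begin{equation}\label{eq:mainp}
\dga(w)=2^{-(1+o(1))\Risk_G(w)}.
\end{equation}
\item If $S$ is $\alpha$-normal, then for every $k\ge1$ there is a $k$-state quantum gambler $G$ of finite risk such that $\Risk_G(S\rs n)\to\infty$ and, for all but finitely many $w\sqsubseteq S$,
\[
\dga(w)>2^{-C\Risk_G(w)/\sqrt k}.
\]
\end{enumerate}
\end{theorem}

The proof treats all start states at once by means of a matrix martingale. Put
\[
\cL_a(Y)=\frac1{\alpha(a)}\sum_iK_{a,i}^*YK_{a,i},\qquad
\cL_w=\cL_{w[0]}\circ\dots\circ\cL_{w[|w|-1]},\qquad P_w=\cL_w(I).
\]
The maps $\cL_w$ preserve $\preceq$, and $P_{wv}=\cL_w(P_v)$. Hence $w\mapsto P_w$ is a positive semidefinite martingale, and
\begin{equation}\label{eq:basic}
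d_\rho(w)=P_w[\rho],\qquad E_\ell\tr P_w=k,\qquad d_\rho(wv)\le d_\rho(w)\tr P_v.
\end{equation}
If $G$ has finite risk, then each $P_a$ is positive definite, so there is an $\eta\in(0,1)$ such that, for all $w$ and $a$,
\begin{equation}\label{eq:eta}
\eta P_w\preceq P_{wa}\preceq\eta^{-1}P_w.
\end{equation}
Finally, let $\varphi(x)=x-1-\ln x=\int_1^x\frac{t-1}{t}\,dt\ge0$. Since $d_\rho$ is a martingale,
\begin{equation}\label{eq:riskphi}
\risk(\rho\cdot u)=\sum_b\alpha(b)\log\frac{d_\rho(u)}{d_\rho(ub)}
=\frac1{\ln2}\sum_b\alpha(b)\,\varphi\!\left(\frac{d_\rho(ub)}{d_\rho(u)}\right).
\end{equation}
Thus the risk depends only on the capital function, and not on the machine that computes it.

\subsection{Rates of winning}

For $\beta\in\Delta^+_{\mathbb Q}(\Sigma^\ell)$, consider the deterministic gambler that remembers the current incomplete $\ell$-block and bets the conditional probabilities given by $\beta$. Write $d^\beta$ for its capital. A complete block $u$ multiplies this capital by $\beta(u)/\alpha(u)$, so, as in \cite{HLMS},
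\begin{equation}\label{eq:block}
\log d^\beta(S\rs n\ell)=n\big(D(\pisnl\|\al)-D(\pisnl\|\beta)\big).
\end{equation}
An incomplete block changes $\log d^\beta$ by a bounded amount.

\begin{lemma}\label{lem:sim}
For every $k$-state quantum gambler $G$ and every $\ell$ there is a $\beta\in\Delta^+_{\mathbb Q}(\Sigma^\ell)$ such that, for all strings $w$,
\[
\log\dga(w)\le\log d^\beta(w)+\frac{|w|}{\ell}\log(2k)+O(1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, $u\mapsto\alpha(u)\tr P_u/k$ is a probability measure on $\Sigma^\ell$. Choose $\beta$ to be pointwise at least half of it. By \eqref{eq:basic} again, a block $u$ multiplies $\dga$ by at most $\tr P_u\le2k\beta(u)/\alpha(u)$. An incomplete block multiplies it by at most $\alpha_*^{-\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 1]
By Lemma \ref{lem:sim} and \eqref{eq:block}, the upper and lower exponents of a $k$-state quantum gambler exceed $\Divg(S\|\alpha)$ and $\divg(S\|\alpha)$, respectively, by at most $\log(2k)/\ell$. Letting $\ell\to\infty$ gives both upper bounds.

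For the lower bounds, fix $\ell$ and $\epsilon>0$. By compactness there is a finite set $\mathcal N\subseteq\Delta^+_{\mathbb Q}(\Sigma^\ell)$ such that every $\pi\in\Delta(\Sigma^\ell)$ satisfies $\pi<2^\epsilon\beta$ pointwise, and hence $D(\pi\|\beta)\le\epsilon$, for some $\beta\in\mathcal N$. Choose an integer $j>\epsilon^{-1}\log|\mathcal N|$, and let $\bar\beta\in\Delta^+_{\mathbb Q}(\Sigma^{j\ell})$ be the average of the product measures $\beta^{\otimes j}$ over $\beta\in\mathcal N$. Since $\bar\beta\ge\beta^{\otimes j}/|\mathcal N|$ for each such $\beta$,
\[
\log d^{\bar\beta}(S\rs n\ell)\ge\max_{\beta\in\mathcal N}\log d^\beta(S\rs n\ell)-\epsilon n-O(1)
\ge n\big(D(\pisnl\|\al)-2\epsilon\big)-O(1).
\]
As $\ell$ and $\epsilon$ are arbitrary, deterministic gamblers approach both claimed values.
\end{proof}

\subsection{Exponential convergence}

\begin{lemma}\label{lem:conv}
If $G$ is a quantum gambler and $S$ is $\alpha$-normal, then there is a $\delta>0$ such that $\|P_{wb}-P_w\|=O(2^{-\delta|w|})$ for all $w\sqsubseteq S$ and $b\in\Sigma$.
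\end{lemma}

\begin{proof}
Let $\mathcal H$ be the real span of the matrices $P_{vb}-P_v$, for $v\in\Sigma^*$ and $b\in\Sigma$. This space is invariant under each $\cL_w$. Let $\nu(w)$ be the norm of the restriction of $\cL_w$ to $\mathcal H$. Then $\nu(wv)\le\nu(w)\nu(v)$. Also $\nu(w)\le\tr P_w$, because $-I\preceq Y\preceq I$ implies $-P_w\preceq\cL_w(Y)\preceq P_w$. Hence $E_\ell\nu\le k$.

Let $X$ be a sequence of independent draws from $\alpha$. The convergence theorem for nonnegative martingales and polarization show that $P_{X\rs n}$ converges almost surely. Thus, for fixed $v$, $b$, and $\epsilon>0$,
\[
\alpha(vb)\Pr_{w\sim\al}\big[\|\cL_w(P_{vb}-P_v)\|>\epsilon\big]
\le\Pr\big[\|P_{X\rs(\ell+|v|+1)}-P_{X\rs(\ell+|v|)}\|>\epsilon\big]\longrightarrow0
\]
as $\ell\to\infty$. Finitely many of the matrices $P_{vb}-P_v$ span $\mathcal H$, so $\nu\to0$ in probability. Together with $E_\ell\nu\le k$, this gives $E_\ell\sqrt\nu\to0$.

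Fix $\ell$ with $E_\ell\sqrt\nu<1/2$, and let $u_1,u_2,\dots$ be the $\ell$-blocks of $S$. By the inequality of arithmetic and geometric means and normality,
\[
\nu(S\rs n\ell)\le\prod_{i\le n}\nu(u_i)\le\Big(\frac1n\sum_{i\le n}\sqrt{\nu(u_i)}\Big)^{2n}\le4^{-n}
\]
for large $n$. An incomplete block contributes a bounded factor, and $P_{wb}-P_w=\cL_w(P_b-I)$, so the lemma follows.
\end{proof}

\subsection{Rates of losing}

We next compare risk with loss on a random block, allowing the start state to depend on the block. The gambler is fixed, and asymptotic notation refers to $\ell\to\infty$. We start with probabilistic gamblers.

\begin{lemma}\label{lem:prob}
If $G$ has finite risk, then, with $\rho$ ranging over the diagonal states,
\[
E_\ell\sup_\rho\big|\Risk_\rho(w)+\log d_\rho(w)\big|=o(\ell).
\]
\end{lemma}

\begin{proof}
For each nonzero $\rho\succeq0$, the function
\[
M_\rho(w)=\sum_{ua\sqsubseteq w}\ \sum_b\alpha(b)\log\frac{P_{ua}[\rho]}{P_{ub}[\rho]}
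\]
is a martingale with increments at most $2\log(1/\eta)$ in absolute value. When $\rho$ is a state, $M_\rho=\Risk_\rho+\log d_\rho$ by \eqref{eq:riskphi}.

Given a state $\rho=\diag(x_i)$, let $\rho'=\diag(x_i')$, where $x_i'$ is the least integer power of $1+1/\ell$ that is at least $\max(x_i,\eta^{2\ell}/\ell)$. There are $O(\ell^{2k})$ possible matrices $\rho'$. For $|u|\le\ell$ we have $\eta^\ell I\preceq P_u\preceq\eta^{-\ell}I$, whence
\[
P_u[\rho]\le P_u[\rho']\le(1+1/\ell)(1+k/\ell)P_u[\rho].
\]
It follows that $|M_\rho-M_{\rho'}|=O(1)$ on $\Sigma^\ell$. Now \eqref{eq:azuma} gives the bound $O(\sqrt{\ell\log\ell})$.
\end{proof}

For general states we replace rounding by a potential argument. Alongside $P_w$ we maintain a decreasing matrix $R_w$, the \emph{reserve}, which does not depend on $\rho$. Each risk is charged partly to the decrease of $\ln R_w[\rho]$ and partly to the expected decrease of the potential
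\[
\Phi(P,R)=\ln\det(P+R)-\Big(1-\frac2m\Big)\ln\det R.
\]
Here $m\ge2$ is a real parameter. The two charges will total about $m$ and $k/m$ times the loss, which explains the factor $\sqrt k$.

We need a way of lowering one positive definite matrix toward another. Given $A,A'\succ0$, choose an invertible $Z$ with $A=Z^*\diag(a_i)Z$ and $A'=Z^*\diag(a_i')Z$. For $0<\theta\le1$ put
\[
A\wedge_\theta A'=Z^*\diag\big(a_i^{1-\theta}\min(a_i,a_i')^\theta\big)Z,\qquad
F(A,A')=\sum_i\max\Big(0,\ln\frac{a_i}{a_i'}\Big),
\]
and write $\wedge$ for $\wedge_1$. Comparing diagonal entries, and using H\"older's inequality for the last assertion, we have
\begin{equation}\label{eq:wedge}
\begin{gathered}
A\wedge A'\preceq A\wedge_\theta A'\preceq A,\qquad A\wedge A'\preceq A',\\
(A\wedge_\theta A')^{-1}\preceq A^{-1}+A'^{-1},\qquad
(A\wedge_\theta A')[\rho]\le A[\rho]^{1-\theta}A'[\rho]^\theta.
\end{gathered}
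\end{equation}
The effect on the potential is bounded by
\begin{equation}\label{eq:wedgephi}
\Phi(P,R\wedge_\theta A)\le\Phi(P,R)+\theta F(R,A),\qquad
\Phi(P,R\wedge mP)\le\Phi(P,R)-\frac{F(R,mP)}m.
\end{equation}
The first inequality holds because $\ln\det R$ falls by $\theta F(R,A)$ and $\ln\det(P+R)$ does not rise. For the second, diagonalize $P$ and $R$ together and note that $t\mapsto\ln(1+e^t)-(1-2/m)t$ has derivative at least $1/m$ when $e^t\ge m$.

The following lemma, which updates the reserve for a single bet, is the main step.

\begin{lemma}\label{lem:step}
Fix $b\in\Sigma$ and put $p=\alpha(b)$. Let $P_a\succ0$, for $a\in\Sigma$, be any matrices, let $P=\sum_a\alpha(a)P_a$, and let $0\prec R\preceq mP$. There are matrices $R_a\succ0$ such that
\begin{equation}\label{eq:step1}
R_a\preceq R,\qquad R_a\preceq mP_a,\qquad R_a^{-1}\preceq R^{-1}+P^{-1}+P_a^{-1}+P_b^{-1}
\end{equation}
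and such that, for every $a\in\Sigma$ and every state $\rho$,
\begin{equation}\label{eq:step2}
\varphi\!\left(\frac{P_b[\rho]}{P[\rho]}\right)\le\frac{1000}{p^2}
\left(m\ln\frac{R[\rho]}{R_a[\rho]}+\Phi(P,R)-\sum_{a'}\alpha(a')\Phi(P_{a'},R_{a'})\right).
\end{equation}
\end{lemma}

\begin{proof}
The statement is invariant under applying a common congruence $A\mapsto Z^*AZ$ to the matrices and the inverse change to $\rho$, followed by normalization. We may therefore assume that $P=I$ and $R=\diag(r_i)$. Let $X=P_b-I$. Since $0\prec P_b\preceq I/p$, we have $\|X\|\le1/p$.

\smallskip\noindent\emph{Step 1: the potential released by the bet.}
Let
\[
g(R)=\ln\det(I+R)-\sum_a\alpha(a)\ln\det(P_a+R),\qquad M_a=(I+R)^{-1/2}(P_a+R)(I+R)^{-1/2},
\]
and write $g=g(R)$. Since $\sum_a\alpha(a)M_a=I$, we have $g=\sum_a\alpha(a)\tr\varphi(M_a)\ge p\tr\varphi(M_b)$ and $M_b\preceq I/p$. Put
\[
N=\tr\big((M_b-I)^2\big)=\sum_{i,j}\frac{|X_{ij}|^2}{(1+r_i)(1+r_j)},\qquad s=\min\big(1,\lambda_{\min}(M_b)\big).
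\]
We have $\varphi(x)\ge p(x-1)^2/2$ on $(0,1/p]$, and $\ln(1/s)\le1+\varphi(s)$. Hence
\begin{equation}\label{eq:gap}
N\le2g/p^2,\qquad\ln(1/s)\le1+g/p.
\end{equation}
The gradient of $g(\cdot)$ is $(I+R)^{-1}-\sum_a\alpha(a)(P_a+R)^{-1}$, which is negative semidefinite by operator convexity of the inverse. So lowering $R$ can only raise $g(R)$.

\smallskip\noindent\emph{Step 2: splitting the bet.}
Define a Hermitian matrix $W$ by $W_{ij}=X_{ij}/(1+r_i+r_j)$. Then
\begin{equation}\label{eq:lyap}
X=W+WR+RW,\qquad W=\int_0^\infty e^{-t}e^{-tR}Xe^{-tR}\,dt.
\end{equation}
We claim that
\begin{equation}\label{eq:W}
\|W\|^2\le N,\qquad W\succeq-(1-s)I,\qquad\|W\|\le1/p,\qquad\|WR^{1/2}\|\le1/p.
\end{equation}
The first bound holds because $(1+r_i+r_j)^2\ge(1+r_i)(1+r_j)$ gives $\tr W^2\le N$. For the second, $M_b\succeq sI$ says that $X\succeq-(1-s)(I+R)$, so the integral gives $W\succeq-(1-s)(I+R)(I+2R)^{-1}$. The third is immediate from the integral. For the fourth, use $\|e^{-tR}R^{1/2}\|\le(2et)^{-1/2}$ and $\int_0^\infty e^{-t}(2et)^{-1/2}dt=\sqrt{\pi/(2e)}<1$.

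\smallskip\noindent\emph{Step 3: lowering the reserve.}
Let $R'=(R^{-1}+p^2W^2/4)^{-1}$. By \eqref{eq:W}, the matrix $V=\frac{p^2}4R^{1/2}W^2R^{1/2}$ satisfies $V\preceq I/4$, so
\begin{equation}\label{eq:lower}
R-R'=R^{1/2}V(I+V)^{-1}R^{1/2}\succeq\frac{p^2}5RW^2R.
\end{equation}
Since $\Phi(I,R)=\ln\det(I+R^{-1})+\frac2m\ln\det R$, concavity of $\ln\det$ and \eqref{eq:gap} give
\[
\Phi(I,R')-\Phi(I,R)\le\frac{p^2}4\tr\big((I+R^{-1})^{-1}W^2\big)
=\frac{p^2}4\sum_{i,j}\frac{r_i|X_{ij}|^2}{(1+r_i)(1+r_i+r_j)^2}\le\frac{p^2N}4\le\frac g2.
\]
As $g(R')\ge g$, it follows that
\begin{equation}\label{eq:half}
\sum_a\alpha(a)\Phi(P_a,R')=\Phi(I,R')-g(R')\le\Phi(I,R)-g/2.
\end{equation}
Now let $\theta=p/m$ and define
\[
R''=R'\wedge_\theta mP_b,\qquad R_b=R'\wedge mP_b,\qquad R_a=R''\wedge mP_a\quad(a\ne b).
\]
Then $R_a\preceq R''\preceq R'\preceq R$ for all $a$, and \eqref{eq:step1} follows from \eqref{eq:wedge} and $R'^{-1}\preceq R^{-1}+I$. Put $F=F(R',mP_b)$. By \eqref{eq:wedgephi},
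\[
\Phi(P_b,R_b)\le\Phi(P_b,R')-F/m,\qquad\Phi(P_a,R_a)\le\Phi(P_a,R')+pF/m\quad(a\ne b).
\]
The $\alpha$-average of these corrections is at most $0$. Hence \eqref{eq:half} gives
\begin{equation}\label{eq:drop}
\delta:=\Phi(I,R)-\sum_a\alpha(a)\Phi(P_a,R_a)\ge g/2.
\end{equation}

\smallskip\noindent\emph{Step 4: charging the risk.}
Fix $a$ and $\rho$, and put
\[
x=P_b[\rho],\quad y=\sqrt{(RW^2R)[\rho]},\quad r=\frac{R[\rho]}m\le1,\quad
\Lambda=m\ln\frac{R[\rho]}{R_a[\rho]}\ge0,\quad U=\frac{\Lambda+\delta}{p^2}.
\]
We must show that $\varphi(x)\le1000U$. By \eqref{eq:lower}, $\Lambda\ge m(1-R_a[\rho]/R[\rho])\ge p^2y^2/(5r)$. By \eqref{eq:wedge}, $R_a[\rho]\le R''[\rho]\le(mr)^{1-\theta}(mx)^\theta$, so $\Lambda\ge p\ln(r/x)$. Together with \eqref{eq:gap} and \eqref{eq:drop}, these yield
\[
y^2\le\frac{y^2}r\le\frac{5\Lambda}{p^2},\qquad\ln\frac rx\le U,\qquad N\le\frac{4\delta}{p^2},\qquad\ln\frac1s\le1+2U.
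\]
The Cauchy-Schwarz inequality gives $|\tr(\rho WR)|\le y$, so $|x-1-W[\rho]|\le2y$ by \eqref{eq:lyap}. Using \eqref{eq:W}, we obtain
\[
(x-1)^2\le2N+8y^2\le40U,\qquad x\ge s-2y.
\]
If $x\ge1/2$, then $\varphi(x)\le(x-1)^2\le40U$. Suppose that $x<1/2$, so that $U\ge1/160$ and $\varphi(x)\le\ln(1/x)$. If $x\ge s/2$, then $\ln(1/x)\le2+2U$. Otherwise $y\ge s/4$, and
\[
\ln\frac1x=\ln\frac rx+\ln\frac{y^2}r+2\ln\frac1y\le U+5U+2\ln\frac4s\le5+10U.
\]
In both cases $\varphi(x)\le810U$.
\end{proof}

\begin{lemma}\label{lem:quantum}
Let $G$ be a $k$-state quantum gambler of finite risk, and let $K=3000\sqrt k\sum_b1/\alpha(b)$. Then, with $\rho$ ranging over all states,
\[
E_\ell\sup_\rho\big(\Risk_\rho(w)+K\log d_\rho(w)\big)\le o(\ell).
\]
\end{lemma}

\begin{proof}
Take $m=2\sqrt k$. Fix $b\in\Sigma$ and $0<\epsilon\le1$. The martingale $\tilde P_u=P_u+\epsilon I$ also satisfies \eqref{eq:eta}. Starting from $R_\lambda=I$, apply Lemma \ref{lem:step} to $(\tilde P_{ua})_a$ and $R_u$ at each string $u$ to define the matrices $R_{ua}$. Write $\Phi_u=\Phi(\tilde P_u,R_u)$ and
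\[
M_{b,\epsilon}(w)=\sum_{ua\sqsubseteq w}\Big(\Phi_{ua}-\sum_{a'}\alpha(a')\Phi_{ua'}\Big).
\]
Since $\tilde P_u^{-1}\preceq mR_u^{-1}$, \eqref{eq:step1} gives $(1+3m/\eta)^{-1}R_u\preceq R_{ua}\preceq R_u$. Hence the martingale $M_{b,\epsilon}$ has increments bounded by a constant that does not depend on $\epsilon$.

Let $|w|=\ell$. Since $\tilde P_u\succeq\epsilon I$ for all $u$, \eqref{eq:step1} also gives $R_w^{-1}\preceq(4\ell/\epsilon)I$. Therefore, for every state $\rho$,
\[
m\ln\frac{R_\lambda[\rho]}{R_w[\rho]}\le2\sqrt k\ln\frac{4\ell}\epsilon,\qquad
-\Phi_w\le-\frac2m\ln\det R_w\le\sqrt k\ln\frac{4\ell}\epsilon,\qquad\Phi_\lambda\le k\ln3.
\]
When we sum \eqref{eq:step2} along $w$, the potential terms add up to $\Phi_\lambda-\Phi_w+M_{b,\epsilon}(w)$. Thus
\begin{equation}\label{eq:sum}
\sum_{u\sqsubset w}\varphi\!\left(\frac{d_\rho(ub)+\epsilon}{d_\rho(u)+\epsilon}\right)
\le\frac{1000}{\alpha(b)^2}\Big(3\sqrt k\ln\frac{4\ell}\epsilon+k\ln3+M_{b,\epsilon}(w)\Big).
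\end{equation}

We now choose $\epsilon$ in terms of $\rho$ and $w$. Let $\mu=\min_{u\sqsubseteq w}d_\rho(u)\in[\eta^\ell,1]$, and let $\epsilon$ be the integer power of $2$ in $(\mu/(2\ell),\mu/\ell]$. Only $O(\ell)$ values of $\epsilon$ can arise. Let $M^*(w)$ be the maximum of $|M_{b,\epsilon}(w)|$ over these values and all $b$.

Each argument of $\varphi$ in \eqref{eq:sum} differs from $d_\rho(ub)/d_\rho(u)$ by at most $1/(\eta\ell)$. Both numbers lie in $[\eta,1/\eta]$, where $\varphi$ is Lipschitz. Deleting $\epsilon$ from the left side of \eqref{eq:sum} therefore changes it by $O(1)$. Next, let $\Gamma(w)$ be the sum of $\tr P_v$ over the $\ell+1$ suffixes $v$ of $w$. By \eqref{eq:basic}, $d_\rho(w)\le\mu\Gamma(w)$, so
\[
\ln(4\ell/\epsilon)\le\ln\big(8\ell^2\Gamma(w)\big)-\ln d_\rho(w).
\]
Multiplying \eqref{eq:sum} by $\alpha(b)/\ln2$, summing over $b$, and using \eqref{eq:riskphi}, we get
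\[
\Risk_\rho(w)+K\log d_\rho(w)\le K\log\big(8\ell^2\Gamma(w)\big)+O\big(1+M^*(w)\big).
\]
The right side does not depend on $\rho$. Its expectation is $O(\sqrt{\ell\log\ell})$ by \eqref{eq:azuma}, Jensen's inequality, and the identity $E_\ell\Gamma=k(\ell+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2]
Lemma \ref{lem:conv} shows that $\dga(S\rs n)$ converges exponentially fast. Assume that $G$ has finite risk. If the limit is positive, the same lemma shows that each ratio $\dga(wb)/\dga(w)$ tends to $1$ exponentially fast along $S$. The risks are then summable by \eqref{eq:riskphi}.

Suppose that the limit is $0$, and put $L_n=-\log\dga(S\rs n)$. Exponential convergence gives $L_n=\Omega(n)$. The function $f_\rho=\Risk_\rho+K\log d_\rho$ satisfies $f_\rho(wv)=f_\rho(w)+f_{\rho\cdot w}(v)$ and has uniformly bounded increments. Cutting $S$ into $\ell$-blocks and using normality, we obtain
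\[
\limsup_{n\to\infty}\frac{f_{\rho_0}(S\rs n)}n\le\frac1\ell E_\ell\sup_\rho f_\rho(w)
\]
for every $\ell$. By Lemma \ref{lem:quantum}, $\Risk_G(S\rs n)\le KL_n+o(n)$, which is less than $2KL_n$ for large $n$. This is \eqref{eq:mainq}, with $1/c=6000\sum_b1/\alpha(b)$.

If $G$ is probabilistic, then all the states that it visits are diagonal. The same argument, applied to $\pm(\Risk_\rho+\log d_\rho)$ with Lemma \ref{lem:prob}, gives $\Risk_G(S\rs n)=L_n+o(n)$. Since $L_n=\Omega(n)$, this is \eqref{eq:mainp}.
\end{proof}

Finite risk cannot be weakened to finiteness of the risks that are actually taken.

\begin{observation}
Let $\alpha$ be uniform on $\{0,1\}$. There are a two-state probabilistic gambler $G$ and a normal sequence $S$ such that $\Risk_G(w)<\infty$ for all $w$, but $\dga(w)2^{\gamma\Risk_G(w)}$ is unbounded along $S$ for every $\gamma>0$.
\end{observation}

\begin{proof}
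One state does not bet, and the other stakes everything on $0$. The state is chosen uniformly at the start and after each $1$, and it is kept after each $0$. The run that never bets shows that $\dga(w)\ge2^{-|w|-1}$. After a string ending in exactly $j$ zeros, the fraction staked on $1$ is $1/(2+2^{j+1})$, so the risk is finite and at least $(j-1)/2$.

Take a normal sequence and, for each power $n$ of $2$, overwrite the $\lfloor n^{2/3}\rfloor$ symbols before position $n$ with zeros. The changed positions have density $0$, so the result $S$ is normal. For these $n$ we have $\Risk_G(S\rs n)=\Omega(n^{4/3})$.
\end{proof}

\subsection{Optimality}

We now construct a gambler with $O(m^2)$ states that takes risk $\Omega(1)$ per symbol and loses only $O(1/m)$ per symbol. Its start state encodes $S$. At every step it launches a parcel containing about $1/m$ of its capital, which bets correctly on the next $O(\log m)$ symbols and grows by a factor of about $m$. The parcel's last bets are large, and its winnings are then given away. Interference erases each used prediction, exposing the next one.

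\begin{proof}[Proof of Theorem \ref{thm:main}, part 3]
Let $b$ be a symbol with $\alpha(b)\le1/2$, and fix $\alpha'\in\Delta^+(\Sigma)$ with $\alpha'(b)=\frac32\alpha(b)$. Let $m$ be a large integer. Implied constants in this proof depend only on $\alpha$ unless stated otherwise. Put $\tau=8^{-1/m}$ and $\sigma=\sqrt{1-\tau^2}$, so that $1/m\le\sigma^2\le5/m$.

Call a string $v$ \emph{internal} if $\alpha(v)>1/m$. A \emph{leaf} is a noninternal string $va$ with $v$ internal. Let $V$ be the set of internal strings and leaves. (This is a Tunstall parsing tree.) Every sequence begins with exactly one leaf, and every leaf has probability more than $\alpha_*/m$, so $|V|\le2m/\alpha_*$. Leaves have length $O(\log m)$, which we may assume is less than $m$.

\smallskip\noindent\emph{The matrices.}
Let $(e_v)$ be the standard basis of $\C^V$. Let $\Pi_{j,a}$ be the permutation matrix that exchanges $e_v$ and $e_{va}$ for each internal $v$ of length $j$ and fixes the other basis vectors. Let $H_{j,a}e_v=\alpha(a)^{-1/2}e_v$ if $|v|>j$ and $v[j]=a$, and let $H_{j,a}e_v=0$ otherwise.

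Consider vectors $\psi=(z,(f_j,y_j,x_j)_{0\le j<m})$ with $z\in\C$ and $f_j,y_j,x_j\in\C^V$, with the Euclidean norm $|\psi|$. Define $A_a\psi=\psi'$ by
\begin{gather*}
z'=\tau z,\qquad f_0'=\sigma z\,e_\lambda,\qquad y_0'=x_0'=\tfrac12(y_{m-1}-f_{m-1}),\\
f_{j+1}'=\Pi_{j,a}f_j,\qquad y_{j+1}'=y_j,\qquad x_{j+1}'=H_{j,a}x_j\qquad(0\le j<m-1).
\end{gather*}
Let $\xi_a(\psi)$ be the sum of $|x_j(v)|^2$ over all $j<m-1$ and all $v$ with $|v|>j$ and $v[j]=a$. Let $\xi=\sum_a\xi_a$. Then
\begin{equation}\label{eq:norm}
|A_a\psi|^2=|z|^2+\sum_{j<m-1}\big(|f_j|^2+|y_j|^2\big)+\tfrac12|y_{m-1}-f_{m-1}|^2+\frac{\xi_a(\psi)}{\alpha(a)}.
\end{equation}
It follows that $\sum_a\alpha(a)A_a^*A_a\preceq I$, so $J=I-\tau^2\sum_a\alpha(a)A_a^*A_a$ is positive definite.

Add one more dimension, a sink that always bets $\alpha'$. Let $\cT_a$ discard the entries linking the sink to the other coordinates and act on the rest by
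\[
\cT_a(\rho\oplus h)=\alpha(a)\tau^2A_a\rho A_a^*\ \oplus\ \big(\alpha(a)J[\rho]+\alpha'(a)h\big).
\]
These maps are completely positive and their sum preserves the trace, so they have the form required of a quantum gambler. The gambler has finite risk because $J\succ0$ and $\alpha'$ is positive. It has $2+3m|V|\le7m^2/\alpha_*$ states.

\smallskip\noindent\emph{The trajectory.}
Extend $S$ arbitrarily to negative indices. Let $u_t$ be the leaf that begins at position $t$, and put
\[
Y_t=\sum_{i\ge0}4^{-i}e_{u_{t+im}},\qquad\text{so that}\qquad Y_t-e_{u_t}=Y_{t+m}/4.
\]
For $t\ge0$ define $\psi_t$ as follows, where $w_j=S[t-j]\cdots S[t-1]$ and where $u\rs j$ means $u$ if $j\ge|u|$:
\begin{gather*}
z=\tau^{t+1},\qquad f_j=\sigma\tau^{t-j}e_{u_{t-j}\rs j},\qquad y_j=\sigma\tau^{t-j}Y_{t-j},\\
x_j=\frac{\sigma\tau^{t-j}}{\sqrt{\alpha(w_j)}}\sum_{v\in V,\ w_j\sqsubseteq v}Y_{t-j}(v)\,e_v.
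\end{gather*}
Then $A_{S[t]}\psi_t=\psi_{t+1}$. For the coordinates $y_0$ and $x_0$ this is the identity
\[
\tfrac12\sigma\tau^{t+1-m}\big(Y_{t+1-m}-e_{u_{t+1-m}}\big)=\sigma\tau^{t+1}Y_{t+1},
\]
which holds because $\tau^m=1/8$. For the other coordinates it is immediate from the definitions.

Start the gambler $G$ in the state $|\psi_0|^{-2}\psi_0\psi_0^*\oplus0$. By induction, its rescaled capital $\kappa_t=|\psi_0|^2\dga(S\rs t)$ has the form
\begin{equation}\label{eq:kappa}
\kappa_t=\tau^{2t}|\psi_t|^2+h_t\ge\tau^{4t+2},
\end{equation}
where $h_t\ge0$ is the part held in the sink. With $a=S[t]$, the definition of $J$ and \eqref{eq:norm} give
\begin{equation}\label{eq:incr}
\kappa_{t+1}-\kappa_t=\tau^{2t+2}\Big(\frac{\xi_a(\psi_t)}{\alpha(a)}-\xi(\psi_t)\Big)+\Big(\frac{\alpha'(a)}{\alpha(a)}-1\Big)h_t.
\end{equation}

\smallskip\noindent\emph{The risk.}
We claim that, for every $t\ge0$,
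\begin{equation}\label{eq:three}
\xi_{S[t]}(\psi_t)\ge\tfrac9{10}\xi(\psi_t),\qquad\xi(\psi_t)\ge\alpha_*\tau^{2t},\qquad|\psi_t|^2=O(\tau^{2t}).
\end{equation}
Since the vectors $Y_{t-j}$ are supported on leaves, $x_j$ contributes to $\xi(\psi_t)$ exactly when $w_j$ is internal. In that case $w_jS[t]\sqsubseteq u_{t-j}$. The coordinate of $Y_{t-j}$ at $u_{t-j}$ is at least $1$, and the squares of its other coordinates sum to at most $1/9$. This proves the first bound.

For the largest $j$ such that $w_j$ is internal, we have $\alpha(w_j)\le1/(m\alpha_*)$. This $x_j$ contributes at least $\sigma^2\tau^{2t}m\alpha_*$, which proves the second bound.

For the third, note that $\tau^{-2j}\le64$ and $|Y_{t-j}|\le4/3$. The coordinates $z,f_j,y_j$ thus contribute $O((1+m\sigma^2)\tau^{2t})$ in total. Also $|x_j|^2=O(\sigma^2\tau^{2t}/\alpha(w_j))$, and $x_j=0$ unless $w_j\in V$. The numbers $1/\alpha(w_j)$ grow by a factor of at least $1/(1-\alpha_*)$ with each increase in $j$, and they are less than $m/\alpha_*$ when $w_j\in V$. Their sum over these $j$ is therefore $O(m)$, and \eqref{eq:three} follows.

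Whenever $S[t]=b$, \eqref{eq:kappa}, \eqref{eq:incr}, and \eqref{eq:three} give
\[
\kappa_{t+1}-\kappa_t\ge\tfrac45\alpha_*\tau^{4t+2}+\tfrac12h_t\ge c_1\kappa_t,
\]
where $c_1>0$ depends only on $\alpha$. At these times $G$ stakes at least the fraction $(1+c_1)\alpha(b)$ on $b$, so Pinsker's inequality bounds its risk below by a positive constant. Since $b$ has frequency $\alpha(b)$ in $S$, there is a $c_2>0$, depending only on $\alpha$, with $\Risk_G(S\rs n)\ge c_2n$ for large $n$. On the other hand, $\log(1/\tau)=3/m$, so \eqref{eq:kappa} gives, for large $n$,
\[
-\log\dga(S\rs n)<\frac{13n}m\le\frac{13}{c_2m}\Risk_G(S\rs n).
\]

For $k$ above a threshold $k_0(\alpha)$, take $m=\lfloor\sqrt{\alpha_*k/7}\rfloor$ and pad $G$ with unreachable nonbetting states. For $k\le k_0$, use a gambler that always bets $\alpha'$. Its loss is asymptotic to its total risk, so any $C\ge2\sqrt{k_0}$ covers these cases.
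\end{proof}

\section{Dimension}

Part 1 of the main theorem complements the upper bounds on dimension in \cite{HLMS} with lower bounds, and Lemma \ref{lem:sim} shows that the dimensions do not depend on the type of memory.

\begin{definition*}[\cite{Lutz}]
The finite-state $\alpha$-dimension $\dim^\alpha_\fs(S)$ is the infimum of the $s\ge0$ for which some deterministic gambler $G$ satisfies
\[
\limsup_{n\to\infty}\alpha(S\rs n)^{1-s}\dga(S\rs n)=\infty.
\]
The finite-state strong $\alpha$-dimension $\Dim^\alpha_\fs(S)$ is defined in the same way with $\liminf$.
\end{definition*}

\begin{theorem}
Both dimensions are unchanged if quantum gamblers are allowed in their definitions. Moreover, with $c_-=\log(1/\max_a\alpha(a))$ and $c_+=\log(1/\alpha_*)$, every $S\in\Sigma^\omega$ satisfies
\begin{align*}
1-\Divg(S\|\alpha)/c_-&\le\dim^\alpha_\fs(S)\le1-\Divg(S\|\alpha)/c_+,\\
1-\divg(S\|\alpha)/c_-&\le\Dim^\alpha_\fs(S)\le1-\divg(S\|\alpha)/c_+.
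\end{align*}
\end{theorem}

\begin{proof}
Note that $2^{-c_+|w|}\le\alpha(w)\le2^{-c_-|w|}$. Given a $k$-state quantum gambler $G$ and $\epsilon>0$, apply Lemma \ref{lem:sim} with $\log(2k)/\ell\le\epsilon c_-$. Then
\[
\alpha(w)^{1-s}\dga(w)=O\big(\alpha(w)^{1-s-\epsilon}d^\beta(w)\big).
\]
So if $G$ witnesses $s$ in either definition, a deterministic gambler witnesses $s+\epsilon$. This proves the first assertion.

For $0\le s\le1$, a witness in the definition of $\dim^\alpha_\fs(S)$ has $\limsup_n\frac1n\log\dga(S\rs n)\ge c_-(1-s)$. Conversely, any gambler for which this limit superior exceeds $c_+(1-s)$ is a witness. Every $s>1$ is witnessed by a constant rational bet close enough to $\alpha$. Since $0\le\Divg(S\|\alpha)\le c_+$, the first pair of inequalities follows from part 1 of Theorem \ref{thm:main}. The second pair follows in the same way with limits inferior.
\end{proof}

\end{document}
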